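\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,bm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\frakF}{\mathfrak{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ud}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On Jacobi matrices with compact inverses in the absence of positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

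\begin{abstract}
We determine the asymptotic behaviour of the orthogonal polynomials of any self-adjoint Jacobi operator with a compact inverse, assuming neither semiboundedness nor membership in a Schatten class. Suitably normalized, the $n$th polynomial is asymptotic to the characteristic function of the operator times one explicit linear factor. The zero of this factor always tends to infinity along a subsequence. For every prescribed spectrum unbounded in both directions, this is the only restriction on its asymptotic behaviour. For an arbitrary Jacobi matrix we obtain a necessary and sufficient condition for the convergence of the regularized determinants of its truncations, and we describe all possible limit functions. These results extend a theorem of \v{S}\v{t}ov\'{\i}\v{c}ek and \'{S}widerski on positive matrices.
\end{abstract}

\maketitle

\section{Introduction}

A positive sequence $(a_n : n\in\NN_0)$ and a real sequence $(b_n : n\in\NN_0)$ determine the Jacobi matrix
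\[
\calJ=\begin{pmatrix} b_0&a_0&&\\ a_0&b_1&a_1&\\ &a_1&b_2&\ddots\\ &&\ddots&\ddots\end{pmatrix},
\]
which acts on arbitrary complex column vectors. Restricting it to the span of the canonical basis $(\bm e_n : n\in\NN_0)$ of $\ell^2(\NN_0)$ and taking the closure, we obtain a symmetric operator $J$. The associated polynomials are the entries of the vector $\bm P(z)=(P_0(z),P_1(z),\ldots)^T$ defined by
\[
\calJ\bm P(z)=z\bm P(z),\qquad P_0(z)=1 .
\]
Every self-adjoint extension $\tilde J$ of $J$ has simple spectrum, and the $P_n$ are orthonormal with respect to its spectral measure $\mu$ at $\bm e_0$. The zeros of $P_n$ are the eigenvalues of the upper left $n\times n$ block $\calJ_n$ of $\calJ$.

For an integer $k\ge1$ let $E_{k-1}(t)=(1-t)\exp\big(\sum_{m=1}^{k-1}t^m/m\big)$. If $\tilde J^{-1}$ lies in the Schatten class $\calS_k$, the \emph{regularized characteristic function} of $\tilde J$ is
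\[
\frakF_k(z)=\prod_{\zeta\in\sigma(\tilde J)}E_{k-1}(z/\zeta).
\]
Its finite counterpart, defined whenever $P_n(0)\ne0$, is
\begin{equation}\label{eq:D}
D_{n,k}(z)=\det E_{k-1}\big(z\calJ_n^{-1}\big)=\frac{P_n(z)}{P_n(0)}\exp\bigg(\sum_{m=1}^{k-1}\frac{z^m}{m}\tr\calJ_n^{-m}\bigg).
\end{equation}
\v{S}\v{t}ov\'{\i}\v{c}ek and \'{S}widerski \cite[Theorem 4.7]{SS} proved that $D_{n,k}\to\frakF_k$ locally uniformly if $J$ is positive, $\tilde J$ is its Friedrichs extension and $\tilde J^{-1}\in\calS_k$. The case $k=1$ goes back to \cite{Chihara72,St}. Using matrices with zero diagonal, they also showed that the convergence can fail without positivity \cite[Section 4.5]{SS}. In this paper we find the asymptotics of $P_n$ without the positivity and the Schatten class hypotheses, and we determine exactly when $D_{n,k}$ converges.

In Section~\ref{sec:2} we compare $\calJ_n^{-1}$ with the compression of $\tilde J^{-1}$ to the first $n$ coordinates. They differ by a multiple $\tau_n$ of a rank one projection, where
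\begin{equation}\label{eq:tau}
\tau_n=-\frac{\langle\bm e_n,\tilde J^{-1}\bm e_0\rangle}{P_n(0)}\sum_{j=0}^{n-1}P_j(0)^2 .
\end{equation}

In Section~\ref{sec:3} we suppose only that $J$ is self-adjoint and $J^{-1}$ is compact. Theorem~\ref{thm:main} gives
\[
e^{g_n(z)}\frac{P_n(z)}{P_n(0)}=(1-\tau_nz)\,\frakF(z)+o(1+|\tau_n|),
\]
where $\frakF$ is a Weierstrass product over $\sigma(J)$ and the $g_n$ are explicit polynomials. Thus in a bounded region $P_n$ has, asymptotically, at most one zero not accounted for by the spectrum, and it lies near $1/\tau_n$. We show that always $\liminf|\tau_n|=0$. We also obtain the asymptotics of the Christoffel--Darboux kernels, of the functions of the second kind and of the eigenvectors.

In Section~\ref{sec:4} we give a necessary and sufficient condition for the convergence of $D_{n,k}$, with no assumption on $\calJ$ (Theorem~\ref{thm:crit}). For $k=1$ it is expressed through $a_n$ and $P_n(0)$ alone.

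Finally, in Section~\ref{sec:5} we show that these results are sharp. Any discrete spectrum unbounded in both directions can be combined with any asymptotic behaviour of $\tau_n$ satisfying $\liminf|\tau_n|=0$ (Theorem~\ref{thm:inverse}). We also characterize all limits of $D_{n,k}$.

Let us mention some related work. Sufficient conditions for the zeros of $P_n$ to accumulate only on the spectrum can be found in \cite{PV,StSt}. For compactly supported $\mu$, Ambroladze \cite{Amb} showed that each point outside the support has a neighbourhood free of zeros of infinitely many $P_n$. Denisov and Simon \cite{DS} proved that this holds for one of any two consecutive polynomials, and they constructed a measure whose zeros are dense in a gap. Our Lemma~\ref{lem:window} and Corollary~\ref{cor:sharp} are in the spirit of these two papers. Sturm--Liouville operators with resolvents in a Schatten class are studied in \cite{FPS}.

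\section{Compressions of a compact inverse}\label{sec:2}

\subsection{Basic identities}
In this section $\tilde J$ is a self-adjoint extension of $J$ with a compact inverse $A$. Any extension with discrete spectrum can be brought to this form by adding a constant to $(b_n)$. We write
\[
w_n(z)=\langle\bm e_n,(\tilde J-z)^{-1}\bm e_0\rangle,\qquad K_n(z,z')=\sum_{j=0}^{n-1}P_j(z)P_j(z')
\]
for the functions of the second kind and the Christoffel--Darboux kernels, and we set
\[
u_n=P_n(0),\qquad y_n=w_n(0),\qquad \kappa_n=\sum_{j<n}u_j^2,\qquad \omega_n=\sum_{j\ge n}y_j^2 .
\]
Then \eqref{eq:tau} reads $\tau_n=-\kappa_ny_n/u_n$. We put $\tau_n=\infty$ if $u_n=0$. Let $\Pi_n$ be the projection onto the first $n$ coordinates, and let
\[
A_n=\Pi_nA\Pi_n,\quad \bm P_n(z)=\Pi_n\bm P(z),\quad \bm u_n=\bm P_n(0),\quad \bm v_n=\bm u_n/\sqrt{\kappa_n},\quad \bm y=A\bm e_0 .
\]
Matrices of size $n\times n$, in particular $\calJ_n^{-1}$, are extended by zero to $\ell^2(\NN_0)$.

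Since $\tilde J\subset J^*$, we have $\calJ A\bm e_j=\bm e_j$. The vector $\bm y$ is real, because $y_0$ is real and $\calJ\bm y=\bm e_0$. The first $j$ equations for $A\bm e_j$ are homogeneous, so its first $j+1$ entries are proportional to $u_0,\ldots,u_j$. Together with the next equation, this gives the familiar formulas
\begin{equation}\label{eq:green}
A_{ij}=u_{\min(i,j)}\,y_{\max(i,j)},\qquad a_j(u_jy_{j+1}-u_{j+1}y_j)=1 .
\end{equation}
In particular, $u_n$ and $y_n$ never vanish together. Compactness gives $\|A-A_n\|\to0$ and
\begin{equation}\label{eq:eps}
\kappa_n\omega_n=\|(I-\Pi_n)A\Pi_n\|^2\to0
\end{equation}
(compare the discreteness criterion in \cite{RW}).

The proof of the next lemma uses the triangular Green matrix in the same way as \cite[Section 2.2]{St}.

\begin{lemma}\label{lem:id}
Let $\Delta_n(z)=\det(I-zA_n)$. For $n\ge1$ and $z\in\CC$,
\begin{align}
\Delta_n(z)&=1-z\sum_{j<n}y_jP_j(z),\label{eq:id1}\\
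(I-zA_n)\bm P_n(z)&=\Delta_n(z)\bm u_n,\label{eq:id2}\\
P_n(z)&=u_n\Delta_n(z)+zy_nK_n(z,0).\label{eq:id3}
\end{align}
If $u_n\neq0$, then
\begin{equation}\label{eq:rank1}
\calJ_n^{-1}=A_n+\tau_n\bm v_n\bm v_n^T .
\end{equation}
\end{lemma}
\begin{proof}
The matrix $\calG_{ij}=A_{ij}-u_iy_j$ is strictly lower triangular and satisfies $\calJ\calG=I$. Hence $\bm P(z)-z\calG\bm P(z)$ is annihilated by $\calJ$ and has initial entry $1$. Therefore
\begin{equation}\label{eq:voc}
(I-z\calG)\bm P(z)=\bm P(0).
\end{equation}
With $\calG_n=\Pi_n\calG\Pi_n$ we have $A_n=\calG_n+\bm u_n(\Pi_n\bm y)^T$, and so
\[
I-zA_n=(I-z\calG_n)\big(I-z\bm P_n(z)(\Pi_n\bm y)^T\big).
\]
Taking determinants gives \eqref{eq:id1}, and applying both sides to $\bm P_n(z)$ gives \eqref{eq:id2}. Row $n$ of \eqref{eq:voc} is \eqref{eq:id3}. Finally, \eqref{eq:rank1} follows from
\[
\calJ_nA_n=\Pi_n-a_{n-1}y_n\bm e_{n-1}\bm u_n^T,\qquad \calJ_n\bm u_n=-a_{n-1}u_n\bm e_{n-1}.\qedhere
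\]
\end{proof}

\begin{lemma}\label{lem:window}
If $\kappa_m\ge2\kappa_n$, then $\min_{n\le j<m}|\tau_j|\le\sqrt{2\kappa_n\omega_n}$. Consequently, $\kappa_n\to\infty$ implies $\liminf|\tau_n|=0$.
\end{lemma}
\begin{proof}
Let $t$ be the minimum. It is finite, since $u_j\ne0$ for some $j\in[n,m)$. For $n\le j<m$,
\[
y_j^2\ge t^2\frac{u_j^2}{\kappa_j^2}\ge t^2\Big(\frac1{\kappa_j}-\frac1{\kappa_{j+1}}\Big).
\]
Summing, we get $\omega_n\ge t^2/(2\kappa_n)$. The last claim follows from \eqref{eq:eps}.
\end{proof}

\subsection{The characteristic function}
Let $\lambda_1\ge\lambda_2\ge\ldots$ be the positive and $\lambda_{-1}\le\lambda_{-2}\le\ldots$ the negative eigenvalues of $A$, a finite list being continued by zeros. Define $\lambda_{j;n}$ for $A_n$ in the same way. By the min-max principle,
\begin{equation}\label{eq:minmax}
|\lambda_{j;n}|\le|\lambda_j|,\qquad |\lambda_{j;n}-\lambda_j|\le\|A_n-A\|\to0 .
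\end{equation}
Hence for every $m\ge1$ and either choice of sign,
\begin{equation}\label{eq:parts}
\lim_{n\to\infty}\sum_{\pm j>0}|\lambda_{j;n}|^m=\sum_{\pm j>0}|\lambda_j|^m\in[0,\infty].
\end{equation}
Fix positive integers $k_j$ such that $\sum_j(R|\lambda_j|)^{k_j}<\infty$ for all $R>0$. The choice $k_j=|j|$ is always possible. Put
\[
\frakF(z)=\prod_{j\neq0}E_{k_j-1}(\lambda_jz),\qquad g_n(z)=\sum_{j\ne0}\sum_{m=1}^{k_j-1}\frac{(\lambda_{j;n}z)^m}{m}.
\]
The function $\frakF$ is entire. Its zeros are simple and are exactly the eigenvalues of $\tilde J$. If $A\in\calS_k$, we may take $k_j\equiv k$, and then
\begin{equation}\label{eq:gn}
\frakF=\frakF_k,\qquad g_n(z)=\sum_{m=1}^{k-1}\frac{z^m}{m}\tr A_n^m .
\end{equation}
For instance, $g_n=0$ for $k=1$, and $g_n(z)=z\sum_{j<n}u_jy_j$ for $k=2$.

\begin{lemma}\label{lem:W}
We have $e^{g_n}\Delta_n\to\frakF$ locally uniformly on $\CC$.
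\end{lemma}
\begin{proof}
We argue as in the proof of \cite[Theorem 4.7]{SS}, with $A_n$ in place of $\calJ_n^{-1}$. We have $e^{g_n(z)}\Delta_n(z)=\prod_jE_{k_j-1}(\lambda_{j;n}z)$, and each factor converges locally uniformly. Recall that $|E_{k-1}(t)-1|\le|t|^k$ for $|t|\le1$, see \cite[Lemma VII.5.11]{Conway}. By \eqref{eq:minmax}, for $|z|\le R$ and $|j|$ large, the $j$th factor differs from $1$ by at most $(R|\lambda_j|)^{k_j}$, uniformly in $n$. Dominated convergence finishes the proof.
\end{proof}

We call a circle $|z|=R$ \emph{regular} if it misses $\sigma(\tilde J)$. On such a circle $\|(I-zA_n)^{-1}\|$ is bounded uniformly in $z$ and in large $n$. By the maximum principle, it suffices to check locally uniform convergence of entire functions, scalar or vector valued, on regular circles.

\section{Self-adjoint Jacobi operators with compact inverses}\label{sec:3}

In this section $J$ is self-adjoint and $A=J^{-1}$ is compact. Then $\kappa_n\to\infty$, since otherwise $\bm P(0)$ would lie in the kernel of $J$. Thus $\bm v_n\to0$ weakly, and therefore
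\begin{equation}\label{eq:Av}
\|A_n\bm v_n\|\le\|A\bm v_n\|\to0 .
\end{equation}

\subsection{The polynomials and the Christoffel--Darboux kernels}

\begin{theorem}\label{thm:main}
Let $J$ be self-adjoint with a compact inverse. Then, locally uniformly in $z,z'\in\CC$,
\begin{gather}
e^{g_n(z)}P_n(z)=(u_n+\kappa_ny_nz)\,\frakF(z)+o\big(|u_n|+\kappa_n|y_n|\big),\label{eq:main}\\
\lim_{n\to\infty}e^{g_n(z)+g_n(z')}\frac{K_n(z,z')}{K_n(0,0)}=\frakF(z)\frakF(z').\label{eq:CD}
\end{gather}
\end{theorem}
\begin{proof}
On a regular circle, \eqref{eq:id2} gives for large $n$
\[
\frac{e^{g_n(z)}\bm P_n(z)}{\sqrt{\kappa_n}}=e^{g_n(z)}\Delta_n(z)\big(\bm v_n+z(I-zA_n)^{-1}A_n\bm v_n\big).
\]
By Lemma~\ref{lem:W}, \eqref{eq:Av} and the maximum principle,
\[
\big\|\kappa_n^{-1/2}e^{g_n(z)}\bm P_n(z)-\frakF(z)\bm v_n\big\|\to0
\]
locally uniformly on $\CC$. Since $K_n(z,z')=\bm P_n(z)^T\bm P_n(z')$ and $\bm v_n^T\bm v_n=1$, we obtain \eqref{eq:CD}. Now multiply \eqref{eq:id3} by $e^{g_n(z)}$. Applying Lemma~\ref{lem:W} to the first term and \eqref{eq:CD} with $z'=0$ to the second, we get \eqref{eq:main}.
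\end{proof}

\begin{example}
Let $b_n\equiv0$ and $A\in\calS_2$, and take $k_j\equiv2$. The measure $\mu$ is symmetric, so $u_{2n+1}=y_{2n}=0$ and $g_n=0$. Hence \eqref{eq:main} becomes
\[
\frac{P_{2n}(z)}{P_{2n}(0)}\to\frakF_2(z),\qquad \frac{P_{2n+1}(z)}{\kappa_{2n+1}y_{2n+1}}\to z\frakF_2(z).
\]
This recovers the two limits of \cite[Section 4.5]{SS}, without the determinacy assumption made there on the two auxiliary measures.
\end{example}

\begin{remark}
If $J$ is not self-adjoint, then $\bm v_n$ converges in norm to a vector $\bm v$. For any extension with compact inverse $A$, the same proof gives \eqref{eq:main} with the term $\kappa_ny_nz\frakF(z)$ multiplied by $\bm v^T(I-zA)^{-1}\bm v$. This is a form of the classical asymptotics in terms of the Nevanlinna matrix.
\end{remark}

\subsection{The zeros}
Put $\xi_n=1/\tau_n\in\RR\cup\{\infty\}$. The following is a version of \cite[Theorem 4.2]{SS} without positivity.

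\begin{corollary}\label{cor:zeros}
Let $f$ be continuous on $\RR$ with $|f(x)|\le h(|x|)$, where $h$ is non-increasing and $\sum_{\zeta\in\sigma(J)}h(|\zeta|)<\infty$. Set $f(\infty)=0$. Then
\[
\lim_{n\to\infty}\bigg(\sum_{P_n(x)=0}f(x)-f(\xi_n)\bigg)=\sum_{\zeta\in\sigma(J)}f(\zeta).
\]
The set of limit points of the zeros of $(P_n)$ consists of $\sigma(J)$ and the finite limit points of $(\xi_n)$.
\end{corollary}
\begin{proof}
Let $\rho_n=|u_n|+\kappa_n|y_n|$. It suffices to consider subsequences along which $(u_n,\kappa_ny_n)/\rho_n$ has a limit $(\alpha,\beta)$. Then $\xi_n\to\xi=-\alpha/\beta$, and \eqref{eq:main} gives
\begin{equation}\label{eq:hur}
\rho_n^{-1}e^{g_n(z)}P_n(z)\to(\alpha+\beta z)\frakF(z).
\end{equation}
By Hurwitz's theorem this proves the last claim. It also shows that, for a large regular circle $|z|=R$, the sum of $f$ over the zeros in $(-R,R)$ tends to $f(\xi)+\sum_{|\zeta|<R}f(\zeta)$. Between two consecutive zeros of $P_n$ there is a point of $\sigma(J)$, see \cite[Theorem II.4.1]{Chihara78}. So the remaining zeros contribute at most $2h(R)+\sum_{|\zeta|>R}h(|\zeta|)$ in absolute value, which tends to $0$ as $R\to\infty$. Finally $f(\xi_n)\to f(\xi)$, because $h(R)\to0$.
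\end{proof}

\begin{theorem}\label{thm:sub}
Let $J$ be self-adjoint with a compact inverse. Then $\liminf|\tau_n|=0$, and $\tau_n\to0$ if $J$ is semibounded. Along any subsequence on which $\tau_n\to0$ we have
\[
\|\calJ_n^{-1}-J^{-1}\|\to0\qquad\text{and}\qquad e^{g_n(z)}\frac{P_n(z)}{P_n(0)}\to\frakF(z)\quad\text{locally uniformly on }\CC .
\]
\end{theorem}
\begin{proof}
The first claim is contained in Lemma~\ref{lem:window}. The two limits follow from \eqref{eq:rank1} and \eqref{eq:main}.

Suppose that $J$ is bounded below and $\tau_n\not\to0$. Then \eqref{eq:hur} holds along a subsequence with $\beta\ne0$. Take a regular circle $|z|=R$ with $R>|\alpha/\beta|$ and $-R<\min\sigma(J)$. By Hurwitz's theorem, for large $n$ in the subsequence, $\calJ_n$ has more eigenvalues below $R$ than $J$ has. This contradicts the min-max principle. The case of an upper bound is symmetric.
\end{proof}

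Since $(\calJ_n-z)^{-1}=\calJ_n^{-1}(I-z\calJ_n^{-1})^{-1}$, it follows that a subsequence of the Pad\'e approximants $\langle\bm e_0,(\calJ_n-z)^{-1}\bm e_0\rangle$ always converges to $w_0$ locally uniformly on all of $\CC\setminus\sigma(J)$.

\subsection{Functions of the second kind and eigenvectors}
At an eigenvalue the main term of \eqref{eq:main} vanishes. The next result covers these points.

\begin{theorem}
Let $J$ be self-adjoint with a compact inverse. Then, locally uniformly on $\CC$,
\begin{equation}\label{eq:second}
e^{-g_{n+1}(z)}\frakF(z)w_n(z)=y_n+u_n\omega_{n+1}z+o\big(|y_n|+|u_n|\omega_{n+1}\big).
\end{equation}
At $z=\zeta\in\sigma(J)$ the left-hand side equals $-\mu(\{\zeta\})\frakF'(\zeta)e^{-g_{n+1}(\zeta)}P_n(\zeta)$.
\end{theorem}
\begin{proof}
The formula $w_n(z)=\int P_n(x)(x-z)^{-1}\ud\mu(x)$ shows that $\frakF w_n$ is entire and gives its values on $\sigma(J)$. So we may work on a regular circle, with $n$ large.

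The vector $\bm w=(J-z)^{-1}\bm e_0$ satisfies $\bm w=\bm y+zA\bm w$. Put $\Pi_n^\perp=I-\Pi_n$, $\bm y_n=\Pi_n^\perp\bm y$ and $c=1+z\bm u_n^T\bm w$. As $\Pi_n^\perp A\Pi_n=\bm y_n\bm u_n^T$, the equation for $\bm w$ splits into
\[
(I-zA_n)\Pi_n\bm w=\Pi_n\bm y+z(\bm y_n^T\bm w)\bm u_n,\qquad (I-z\Pi_n^\perp A\Pi_n^\perp)\Pi_n^\perp\bm w=c\,\bm y_n .
\]
Since $\|\Pi_n^\perp A\Pi_n^\perp\|\to0$, the second equation gives $\bm y_n^T\bm w=c\phi$, where
\[
\phi=\bm y_n^T(I-z\Pi_n^\perp A\Pi_n^\perp)^{-1}\bm y_n=\omega_n(1+o(1)).
\]
Multiply the first equation by $z\bm P_n(z)^T$ and use \eqref{eq:id1} and \eqref{eq:id2}. The result is
\[
c\,\big(\Delta_n(z)-z^2\phi K_n(z,0)\big)=1 .
\]
By Lemma~\ref{lem:W}, \eqref{eq:CD} and \eqref{eq:eps}, this implies $e^{-g_n(z)}\frakF(z)\,c\to1$. Finally, row $n-1$ of $\bm w=\bm y+zA\bm w$ reads $w_{n-1}(z)=c\,(y_{n-1}+zu_{n-1}\phi)$. Replacing $n$ by $n+1$, we obtain \eqref{eq:second}.
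\end{proof}

\section{Convergence of the regularized determinants}\label{sec:4}

\subsection{A necessary and sufficient condition}
In the setting of Section~\ref{sec:2}, differentiating $\tr(A_n+t\bm v_n\bm v_n^T)^m$ in $t$ and using \eqref{eq:rank1}, we get for $u_n\ne0$
\begin{equation}\label{eq:tr}
\tr\calJ_n^{-m}-\tr A_n^m=m\int_0^{\tau_n}\big\langle\bm v_n,(A_n+t\bm v_n\bm v_n^T)^{m-1}\bm v_n\big\rangle\ud t .
\end{equation}
In particular, the left-hand side tends to $0$ whenever $\tau_n\to0$.

\begin{proposition}\label{prop:D}
Let $J$ be self-adjoint with $J^{-1}\in\calS_k$. Along any subsequence on which $\tau_n$ is bounded,
\[
D_{n,k}(z)=E_{k-1}(\tau_nz)\,\frakF_k(z)+o(1)
\]
locally uniformly on $\CC$. In particular, $D_{n,k}\to\frakF_k$ along some subsequence, and along the whole sequence if $J$ is semibounded.
\end{proposition}
\begin{proof}
By \eqref{eq:Av}, the integrand in \eqref{eq:tr} equals $t^{m-1}+o(1)$ uniformly for bounded $t$. Hence $\tr\calJ_n^{-m}=\tr A_n^m+\tau_n^m+o(1)$. Insert this into \eqref{eq:D} and apply \eqref{eq:gn}, \eqref{eq:main} and Theorem~\ref{thm:sub}.
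\end{proof}

When we say that $(D_{n,k})$ converges, it is understood that $P_n(0)\ne0$ for all large $n$.

\begin{theorem}\label{thm:crit}
Let $\calJ$ be any Jacobi matrix and let $k\ge1$. The sequence $(D_{n,k})$ converges locally uniformly on $\CC$ if and only if $J$ has a self-adjoint extension with an inverse $A\in\calS_{k+1}$ such that
\begin{enumerate}
\item[(a)] $\tau_n\to0$;
\item[(b)] $\tr A_n^k$ has a finite limit $s$.
\end{enumerate}
The limit is then $e^{-sz^k/k}\frakF_{k+1}(z)$. If $A\in\calS_k$, then \textup{(b)} holds automatically and the limit is $\frakF_k$. For even $k$, condition \textup{(b)} is equivalent to $A\in\calS_k$.
\end{theorem}
\begin{proof}
The last two statements follow from \eqref{eq:parts} and the identity $E_k(t)=E_{k-1}(t)e^{t^k/k}$.

Assume (a) and (b), and take $k_j\equiv k+1$. On a regular circle, \eqref{eq:id2} and \eqref{eq:id3} give
\[
\frac{P_n(z)}{P_n(0)}=\Delta_n(z)\big(1-z\tau_n\bm v_n^T(I-zA_n)^{-1}\bm v_n\big)=\Delta_n(z)(1+o(1)).
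\]
By Lemma~\ref{lem:W}, $e^{g_n}P_n/P_n(0)\to\frakF_{k+1}$. By \eqref{eq:tr}, the exponent in \eqref{eq:D} equals $g_n(z)-sz^k/k+o(1)$. This proves the convergence and identifies the limit.

Conversely, assume that $(D_{n,k})$ converges. The limit equals $1$ at the origin, so on a small disc around it the functions
\[
\log D_{n,k}(z)=-\sum_{m\ge k}\frac{z^m}{m}\tr\calJ_n^{-m}
\]
converge uniformly. Hence $\tr\calJ_n^{-m}$ converges for every $m\ge k$.

Let $l$ be the even number among $k$ and $k+1$. The sequence $(\calJ_n^{-1})$ is bounded in $\calS_l$, so a subsequence converges in the weak operator topology to a self-adjoint operator $A$. Such a limit again lies in $\calS_l$ (see \cite[Theorem 2.7]{Simon}), and so $A\in\calS_{k+1}$. If $\bm f$ has finite support, then $\calJ_n^{-1}\calJ\bm f=\bm f$ for large $n$, whence $A\calJ\bm f=\bm f$. Thus $A$ has dense range and is injective, and $A^{-1}$ is a self-adjoint extension of $J$.

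For this extension $\liminf|\tau_n|=0$. If $\kappa_n\to\infty$, this is Lemma~\ref{lem:window}. Otherwise $(\kappa_n)$ is bounded, and the upper left entry of \eqref{eq:rank1} gives
\begin{equation}\label{eq:tau00}
\tau_n=\kappa_n\big(\langle\bm e_0,\calJ_n^{-1}\bm e_0\rangle-y_0\big),
\end{equation}
which tends to $0$ along the chosen subsequence.

Now fix an odd $m\ge k+1$. By \eqref{eq:parts}, the sequence $d_n=\tr\calJ_n^{-m}-\tr A_n^m$ converges. Since $\liminf|\tau_n|=0$, formula \eqref{eq:tr} shows that its limit is $0$. Put $\alpha_n=\langle\bm v_n,A_n\bm v_n\rangle$. As $m-1$ is even, Jensen's inequality bounds the integrand in \eqref{eq:tr} from below by $(\alpha_n+t)^{m-1}\ge0$. Therefore
\[
|d_n|\ge\big|(\alpha_n+\tau_n)^m-\alpha_n^m\big|\ge2^{1-m}|\tau_n|^m,
\]
which proves (a). Then (b) follows from \eqref{eq:tr} with $m=k$.
\end{proof}

If $J$ is not self-adjoint, then by \eqref{eq:tau00} condition (a) just says that $\langle\bm e_0,\calJ_n^{-1}\bm e_0\rangle\to y_0$. This condition is familiar from Markov's theorem in the indeterminate case, see \cite{Berg}.

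\subsection{The case $k=1$}
For positive matrices the convergence of $P_n(z)/P_n(0)$ is governed by the trace class, see \cite{Chihara72} and \cite[Remark 4.11]{SS}. The general criterion involves three conditions. The last of them is the series of \cite[Theorem 2.1]{SS}, now allowed to converge conditionally.

\begin{corollary}
Let $\calJ$ be any Jacobi matrix with $u_n=P_n(0)\neq0$ for all $n$. Then $P_n(z)/P_n(0)$ converges locally uniformly on $\CC$ if and only if the series
\[
r_n=\sum_{j=n}^\infty\frac1{a_ju_ju_{j+1}}
\]
converges and
\begin{equation}\label{eq:three}
\kappa_nr_n\to0,\qquad \sum_{n=0}^\infty(\kappa_{n+1}^2-\kappa_n^2)\,r_n^2<\infty,\qquad \sum_{n=0}^\infty u_n^2r_n\ \text{ converges}.
\end{equation}
\end{corollary}
\begin{proof}
If the polynomials converge, take the extension from Theorem~\ref{thm:crit}. By \eqref{eq:green},
\[
\frac{y_{j+1}}{u_{j+1}}-\frac{y_j}{u_j}=\frac1{a_ju_ju_{j+1}},
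\]
and $y_n/u_n=-\tau_n/\kappa_n\to0$. Hence $r_n$ exists and $y_n=-u_nr_n$. It follows that
\[
\tau_n=\kappa_nr_n,\qquad \sum_{i,j}A_{ij}^2=\sum_n(\kappa_{n+1}^2-\kappa_n^2)r_n^2,\qquad \tr A_n=-\sum_{j<n}u_j^2r_j,
\]
which gives \eqref{eq:three}.

Conversely, set $y_n=-u_nr_n$ and define $A$ by the first formula in \eqref{eq:green}. The second formula in \eqref{eq:green} then holds, and it implies $\calJ\bm y=\bm e_0$ and $\calJ A=I$. By \eqref{eq:three}, $A$ is a real symmetric Hilbert--Schmidt matrix. So $A\calJ\bm f=\bm f$ for finitely supported $\bm f$, and as before $A^{-1}$ is a self-adjoint extension of $J$. The other two conditions in \eqref{eq:three} are (a) and (b).
\end{proof}

\section{Jacobi operators with a prescribed spectrum}\label{sec:5}

\subsection{A construction of measures}\label{sec:5:1}
Let $\Sigma\subset\RR\setminus\{0\}$ be an infinite set without finite accumulation points. For a positive measure $\nu$ on $\Sigma$ write $m_j=\int x^j\ud\nu(x)$, $j\ge-1$. Suppose that these moments are finite and that $\nu$ has at least $n$ atoms. The matrix $\calJ_n(\nu)$ and the number $\kappa_n$ of the normalized measure are continuous functions of $m_0,\ldots,m_{2n-1}$. When $\calJ_n(\nu)$ is invertible we put, in agreement with \eqref{eq:tau00},
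\[
\tau_n(\nu)=\kappa_n\big(\langle\bm e_0,\calJ_n(\nu)^{-1}\bm e_0\rangle-m_{-1}/m_0\big).
\]
Further, $a_{n-1}(\nu)^2=H_{n+1}H_{n-1}/H_n^2$, where $H_n=\det(m_{i+j})_{0\le i,j<n}$ and $H_0=1$. This is a continuous function of $m_0,\ldots,m_{2n}$.

\begin{lemma}\label{lem:step}
Let $\nu$ have exactly $n$ atoms, and let $\nu'=\nu+c\delta_x$ with $c>0$ and $x\in\Sigma\setminus\supp\nu$.
\begin{enumerate}
\item[(i)] If $x$ is fixed and $c\to0$, then $\tau_n(\nu')\to0$, $a_{n-1}(\nu')\to0$, and the eigenvalues of $\calJ_n(\nu')$ tend to the atoms of $\nu$.
\item[(ii)] Suppose that $\Sigma$ is unbounded above and below. For any $t\in\RR$ and $\eta>0$ one can choose $c$ and $x$ so that $\calJ_n(\nu')$ is invertible, $|\tau_n(\nu')-t|<\eta$, and $c|x|^j<\eta$ for $-1\le j\le2n-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The spectral measure of $\calJ_n(\nu)$ at $\bm e_0$ is $\nu/m_0$. Hence its spectrum is $\supp\nu$ and $\tau_n(\nu)=0$. Also $H_{n+1}=0$ for $\nu$. So (i) follows by continuity.

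For (ii), replace $m_{2n-1}$ by $m_{2n-1}+\gamma$ and keep the lower moments fixed. This changes neither $\kappa_n$ nor any entry of $\calJ_n$ other than $b_{n-1}$. That entry increases by $\beta=\gamma/\int p_{n-1}^2\ud\nu$, where $p_{n-1}$ is the monic orthogonal polynomial. Put $B=\calJ_n(\nu)^{-1}$. If $1+\beta B_{n-1,n-1}\neq0$, the new matrix is invertible, and by the Sherman--Morrison formula the new value of $\tau_n$ is
\[
-\frac{\kappa_nB_{0,n-1}^2\,\beta}{1+\beta B_{n-1,n-1}} .
\]
Here $B_{0,n-1}=\pm a_0\cdots a_{n-2}/\det\calJ_n(\nu)\ne0$, so this is a non-constant M\"obius function of $\beta$. Fix $\gamma\neq0$ for which its value is within $\eta/2$ of $t$.

Now take $x\in\Sigma$ of the same sign as $\gamma$, and $c=\gamma x^{1-2n}>0$. Then $cx^{2n-1}=\gamma$, while $c|x|^j\to0$ as $|x|\to\infty$ for $-1\le j\le2n-2$. By continuity, any sufficiently large $|x|$ will do.
\end{proof}

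We apply the lemma repeatedly. Start from a unit mass $\nu_1$ at a point of $\Sigma$. At step $n$ choose $\nu_{n+1}=\nu_n+c_n\delta_{x_n}$ satisfying a condition $C_n$ which is open with respect to $(m_{-1},\ldots,m_{2n})$. Then choose $\eta_n>0$ so that $C_n$ persists when these moments change by less than $\eta_n$. Both parts of Lemma~\ref{lem:step} allow us to require in addition that
\[
c_n|x_n|^j<2^{-n}\min(1,\eta_1,\ldots,\eta_{n-1}),\qquad -1\le j\le2n-2 .
\]
Then $\nu=\nu_1+\sum_nc_n\delta_{x_n}$ has finite moments. The steps after the $n$th change each of $m_{-1},\ldots,m_{2n}$ by less than $\eta_n$ in total, so $\nu$ satisfies every $C_n$.

Suppose that infinitely many $C_n$ include the inequality $a_{n-1}<1$. Then $\sum1/a_n=\infty$, and by Carleman's criterion (see \cite{Schm}) the Jacobi operator of $\nu$ is self-adjoint. Its spectral measure is therefore $\nu/m_0$, and its spectrum is $\supp\nu$.

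\subsection{The role of semiboundedness}

\begin{theorem}\label{thm:inverse}
Let $\Sigma$ be unbounded above and below, and let $(t_n)$ be a real sequence. There is a self-adjoint Jacobi operator $J$ with $\sigma(J)=\Sigma$ and $\tau_n-t_n\to0$ if and only if $\liminf|t_n|=0$.
\end{theorem}
\begin{proof}
Such an operator has a compact inverse, so necessity follows from Theorem~\ref{thm:sub}.

For sufficiency, enumerate $\Sigma$ and choose an infinite set $N\subset\NN$ along which $t_n\to0$. Run the construction of Section~\ref{sec:5:1} as follows. For $n\in N$, let $x_n$ be the first unused point of $\Sigma$ and use Lemma~\ref{lem:step}(i), with the condition $C_n$ that $|\tau_n|<1/n$ and $a_{n-1}<1$. For $n\notin N$, use Lemma~\ref{lem:step}(ii), with the condition $C_n$ that $|\tau_n-t_n|<1/n$. Since $N$ is infinite, every point of $\Sigma$ is used and the resulting operator is self-adjoint.
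\end{proof}

\begin{corollary}\label{cor:sharp}
\textup{(i)} Let $\sum_{\zeta\in\Sigma}|\zeta|^{-k}<\infty$. Then $(D_{n,k})$ converges locally uniformly for every self-adjoint $J$ with spectrum $\Sigma$ if and only if $\Sigma$ is semibounded.

\textup{(ii)} If $\Sigma$ is not semibounded, then every closed set $X$ with $\Sigma\subset X\subset\RR$ is the set of limit points of the zeros of $(P_n)$ for some self-adjoint $J$ with spectrum $\Sigma$.
\end{corollary}
\begin{proof}
For semibounded $\Sigma$, part (i) follows from Proposition~\ref{prop:D}. Otherwise, let $(t_n)$ alternate between $0$ and $1$ and apply Theorems~\ref{thm:inverse} and~\ref{thm:crit}. For (ii), choose $(t_n)$ whose set of limit points in $\RR\cup\{\infty\}$ is $\{0\}\cup\{1/x : x\in X\}$, and apply Theorem~\ref{thm:inverse} and Corollary~\ref{cor:zeros}.
\end{proof}

\begin{remark}
Take $t_n=0$ on an arbitrary infinite set $N$ and $t_n=1$ elsewhere. Then $\tau_n$ tends to $0$ along $N$ and to $1$ along its complement. So the subsequence in Theorem~\ref{thm:sub} can be arbitrarily sparse, in contrast with the result of \cite{DS} for bounded $(a_n)$.
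\end{remark}

\subsection{The limit functions}

\begin{theorem}\label{thm:limits}
Let $k\ge1$. An entire function $F$ is the locally uniform limit of $(D_{n,k})$ for some Jacobi matrix if and only if there is a sequence $(\zeta_j : j\ge1)$ of distinct non-zero real numbers such that, locally uniformly,
\begin{equation}\label{eq:prod}
F(z)=\lim_{n\to\infty}\prod_{j=1}^nE_{k-1}(z/\zeta_j).
\end{equation}
The Jacobi operator can always be chosen self-adjoint.
\end{theorem}
\begin{proof}
Let $F$ be such a limit. By Theorem~\ref{thm:crit}, $F(z)=e^{-sz^k/k}\frakF_{k+1}(z)$. So it suffices to enumerate the spectrum in such a way that $\sum_j\zeta_j^{-k}=s$. If $A\in\calS_k$, any enumeration will do. Otherwise $k$ is odd, and by \eqref{eq:parts} and the finiteness of $s$, the positive and the negative terms of the series both have infinite sums. Riemann's rearrangement theorem then provides the enumeration.

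Conversely, assume \eqref{eq:prod}. Since $F(0)=1$ and $F(\zeta_j)=0$, the set $\Sigma=\{\zeta_j : j\ge1\}$ has no finite accumulation point. Run the construction of Section~\ref{sec:5:1} with $\nu_1=\delta_{\zeta_1}$ and $x_n=\zeta_{n+1}$. Let $C_n$ be the condition that $a_{n-1}<1$, that $\calJ_n$ is invertible, and that
\[
\sup_{|z|\le n}\bigg|D_{n,k}(z)-\prod_{j=1}^nE_{k-1}(z/\zeta_j)\bigg|<\frac1n .
\]
By Lemma~\ref{lem:step}(i), it holds for all sufficiently small $c_n$. The resulting operator is self-adjoint and $D_{n,k}\to F$.
\end{proof}

\begin{example}
For $k=1$ and $\zeta_j=(-1)^jj$ the product \eqref{eq:prod} converges. Hence there is a self-adjoint $J$ for which $P_n(z)/P_n(0)$ converges although $J^{-1}$ is not trace class. By Corollary~\ref{cor:sharp} there is also a self-adjoint $J$ with a trace class inverse for which it diverges. Without positivity, the trace class condition is thus neither necessary nor sufficient.
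\end{example}

\begin{thebibliography}{99}
\bibitem{Amb} A. Ambroladze, \emph{On exceptional sets of asymptotic relations for general orthogonal polynomials}, J. Approx. Theory \textbf{82} (1995), 257--273.
\bibitem{Berg} C. Berg, \emph{Markov's theorem revisited}, J. Approx. Theory \textbf{78} (1994), 260--275.
\bibitem{Chihara72} T. S. Chihara, \emph{Convergent sequences of orthogonal polynomials}, J. Math. Anal. Appl. \textbf{38} (1972), 335--347.
\bibitem{Chihara78} T. S. Chihara, \emph{An introduction to orthogonal polynomials}, Gordon and Breach, 1978.
\bibitem{Conway} J. B. Conway, \emph{Functions of one complex variable}, 2nd ed., Springer, 1978.
\bibitem{DS} S. A. Denisov and B. Simon, \emph{Zeros of orthogonal polynomials on the real line}, J. Approx. Theory \textbf{121} (2003), 357--364.
\bibitem{FPS} G. Fucci, M. Piorkowski and J. Stanfill, \emph{Complex analytic theory of Sturm--Liouville operators with Schatten $p$-class resolvents}, arXiv:2604.10115.
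\bibitem{PV} E. N. Petropoulou and L. Vel\'azquez, \emph{Self-adjointness of unbounded tridiagonal operators and spectra of their finite truncations}, arXiv:1402.1334.
\bibitem{RW} R. Romanov and H. Woracek, \emph{Canonical systems with discrete spectrum}, arXiv:1904.03662.
\bibitem{Schm} K. Schm\"udgen, \emph{The moment problem}, Springer, 2017.
\bibitem{Simon} B. Simon, \emph{Trace ideals and their applications}, 2nd ed., Amer. Math. Soc., 2005.
\bibitem{StSt} F. \v{S}tampach and P. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{The characteristic function for Jacobi matrices with applications}, arXiv:1201.1743.
\bibitem{St} P. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{On infinite Jacobi matrices with a trace class resolvent}, J. Approx. Theory \textbf{249} (2020), 105306.
\bibitem{SS} P. \v{S}\v{t}ov\'{\i}\v{c}ek and G. \'{S}widerski, \emph{On positive Jacobi matrices with compact inverses}, arXiv:2409.19644.
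\end{thebibliography}

\end{document}
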